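\documentclass[draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\cX}{\mathcal X}\newcommand{\cY}{\mathcal Y}
\newcommand{\cC}{\mathcal C}\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}\newcommand{\cQ}{\mathcal Q}
\newcommand{\sV}{\mathsf V}\newcommand{\sN}{\mathsf N}
\newcommand{\sL}{\mathsf L}\newcommand{\sU}{\mathsf U}
\newcommand{\sE}{\mathsf E}
\newcommand{\bbR}{\mathbb R}\newcommand{\bbZ}{\mathbb Z}
\newcommand{\dist}{\operatorname{dist}}\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Cov}{\operatorname{Cov}}\newcommand{\rank}{\operatorname{rank}}

\title{Capacity and Exact Fixed-Error Asymptotics\\ for Noisy Permutation Channels}
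\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the maximal code size $M^\star(n,\epsilon)$ of the noisy permutation channel generated by an arbitrary DMC, with zero transition probabilities allowed. We prove that it has order $n^C(\ln n)^\kappa$ for every $\epsilon\in(0,1)$. Here $2C+2$ is the maximum, over input subsets, of the rank plus the number of components of the confusability graph, and $\kappa$ is an explicit integer that can be positive. This determines the capacity of every noisy permutation channel, with a strong converse. We then identify the constant term. Under a condition satisfied by all strictly positive DMCs, and also by the erasure, Z- and zigzag channels, we prove achievability and converse bounds on $\log M^\star(n,\epsilon)$ that agree up to $o(1)$. The constant is the value of a Gaussian variational problem. For a strictly positive DMC whose reachable output polytope is a simplex, it is a volume of that polytope times an optimal constellation density, which we evaluate in dimensions one and two. For channels that violate the condition, convergence of the constant term remains open.
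\end{abstract}

\section{Introduction}

In a \textit{noisy permutation channel}, a codeword passes through a discrete memoryless channel (DMC) $W$ and is then shuffled uniformly. The model arises in multipath networks and in DNA storage \cite{kovacevic,makur}. Only the output counts carry information, so rates are normalized by $\log n$. Makur \cite{makur} showed that the rate $(\rank W-1)/2$ is always achievable, and posed the problem of finding the capacity of a general DMC. Tang and Polyanskiy \cite{tang} proved that this rate is optimal for strictly positive $W$. They also solved the erasure channels, the Z-channel, and block-diagonal channels with positive blocks, but their method leaves a gap for the zigzag channel.

Bounds at a fixed error probability were developed in \cite{fenglower,fengupper}. The sharpest ones are due to Feng, Lv, Li and Jin \cite{feng}. For strictly positive $W$ and $d=\rank W-1$, they prove
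\begin{equation}\label{eq:old}
\log K_-+o(1)\le \log M^\star(n,\epsilon)-\tfrac d2\log n\le\log K_++o(1).
\end{equation}
The constant $K_-$ comes from a simplex lattice \cite[Prop.~1]{feng}, and $K_+$ comes from a Jeffreys mixture \cite[Thm.~4]{feng}.

Two questions remain. The constants in \eqref{eq:old} do not match, even for the binary symmetric channel (BSC), and \eqref{eq:old} does not show that the middle term converges. Moreover, without positivity even the coefficient of $\log n$ has been unknown in general.

This paper addresses both questions. For a set $A$ of inputs, let $r(A)$ be the rank of the corresponding rows of $W$. Let $\beta(A)$ be the number of components of the graph on $A$ that joins two inputs when they can produce a common output. For every DMC we prove
\begin{equation}\label{eq:main1}
\log M^\star(n,\epsilon)=C\log n+\kappa\log\ln n+O(1),\qquad
C=\max_{A\subseteq\cX}\frac{r(A)+\beta(A)-2}{2},
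\end{equation}
where $\kappa+1$ is the length of a longest chain of maximizers, in the sense of Section~\ref{sec:sets}. For every strictly positive DMC, and more generally under Assumption~\ref{ass}, we prove
\begin{equation}\label{eq:main2}
\log M^\star(n,\epsilon)=C\log n+\kappa\log\ln n+\log K(W,\epsilon)+o(1),
\end{equation}
with $K(W,\epsilon)$ defined in \eqref{eq:K}.

The contributions are the following.
\begin{itemize}
\item We construct codes that use different inputs at different scales, and prove a converse of the same order. This gives \eqref{eq:main1} with no hypothesis on $W$ (Corollary~\ref{cor:order}). The term $\log\ln n$ appears already for a $3\times3$ channel.
\item We prove a constant-order converse for every DMC (Theorem~\ref{thm:refined}) and attain it under Assumption~\ref{ass} (Theorem~\ref{thm:exact}). This closes the gap in \eqref{eq:old} for all strictly positive $W$ and all $\epsilon$.
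\item We evaluate the constant in the main special cases (Theorem~\ref{thm:explicit} and Proposition~\ref{prop:rho}). For the BSC with crossover probability $\delta\in(0,1/2)$,
\[
M^\star(n,\epsilon)\sim\frac{(1-2\delta)\sqrt n}{2\sqrt{\delta(1-\delta)}\,\Phi^{-1}(1-\epsilon/2)} .
\]
\end{itemize}

Several ingredients come from earlier work. Anticoncentration of the output counts is central to \cite{tang,feng}. The fixed-composition covariance and the local limit theorem for positive channels appear in \cite{feng}; see also \cite{shvets} in the context of shuffle privacy. Our converse uses the Shtarkov sum \cite{shtarkov}. The reduction to translation-invariant local problems follows the pattern of high-resolution quantization \cite{graf}, and the local problems are variants of Poltyrev's infinite constellations \cite{poltyrev,ingber}.

Section~\ref{sec:model} gives the model and defines $\kappa$. Sections~\ref{sec:ach} and~\ref{sec:conv} prove \eqref{eq:main1}. Sections~\ref{sec:gauss} and~\ref{sec:match} prove \eqref{eq:main2}. Section~\ref{sec:explicit} evaluates the constant and gives examples.

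\subsection{Notation}

The alphabets have sizes $|\cX|=k$ and $|\cY|=m$. Vectors are rows, $W_x=W(\cdot|x)$, and $b_y$ is a standard basis vector of $\bbR^{\cY}$. For a vector $z$, $|z|$ is the \emph{sum} of its entries and $\|z\|$ is its Euclidean norm. For $\Gamma\succ0$ put $\|z\|_\Gamma=(z\Gamma^{-1}z^\top)^{1/2}$. The orthogonal projection onto a subspace $\sV$ is $\Pi(\sV)$. For $\cY'\subseteq\cY$, $\bbR^{\cY'}$ is the space of vectors supported on $\cY'$.

Positive constants $c,c'$ may change from line to line, and depend only on $W$ and on any subscripts shown. The symbol $\asymp$ means equality up to such constants, in the semidefinite order for matrices. The standard normal distribution function is $\Phi$.

\section{System Model and Optimal Input Sets}\label{sec:model}

\subsection{System Model}

A uniform message is encoded as $x^n\in\cX^n$. The DMC acts on each symbol, and the decoder receives the results in a uniformly random order. The largest number of messages with average error probability at most $\epsilon$ is $M^\star(n,\epsilon)$. We delete outputs that never occur. We assume $\rank W\ge2$, since otherwise the output is independent of the input.

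A codeword matters only through its composition
$t\in\cT_n:=\{t\in\bbZ_{\ge0}^{\cX}:|t|=n\}$, and the output count vector $N_t$ is a sufficient statistic. Its law $P_t$ has mean $tW$ and covariance
\[
\Sigma(t)=\sum_xt_x\Sigma_x,\qquad \Sigma_x=\diag(W_x)-W_x^\top W_x .
\]
We identify $t$ with $P_t$. For a family $\cF$ of densities on a common space and $\lambda>0$, put
\[
S(\cF)=\int\sup_{P\in\cF}P,\qquad
F_\lambda(\cF)=\sup_{\cC\subseteq\cF\text{ finite}}\{S(\cC)-\lambda|\cC|\},
\]
with $S(\varnothing)=0$. Both functionals are subadditive under unions, and $F_\lambda\le S$. Only sets with $|\cC|\le S(\cF)/\lambda$ matter in the supremum. Changing one member of $\cC$ changes $S(\cC)$ by at most the $L^1$ distance between the two densities.

Suppose $M$ messages use the set $\cC$ of compositions, possibly with repetitions. Maximum-likelihood decoding succeeds with probability $S(\cC)/M$. Hence a code with $M$ messages and error probability at most $\epsilon$ exists if and only if
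\begin{equation}\label{eq:code}
|\cC|\le M\quad\text{and}\quad S(\cC)\ge(1-\epsilon)M\qquad\text{for some }\cC\subseteq\cT_n .
\end{equation}

\subsection{Optimal Sets and Chains}\label{sec:sets}

For $A\subseteq\cX$, let $\cY_A$ be the union of the supports of the rows $W_x$, $x\in A$. The $\beta(A)$ components of $A$ partition $\cY_A$ into blocks. Let $\sV_A$ be the span of these rows. Let $\sN_A\subseteq\bbR^{\cY_A}$ consist of the vectors that sum to zero on every block; this is the range of $\sum_{x\in A}\Sigma_x$. Since each block contains the support of a row,
\begin{equation}\label{eq:dims}
\sV_A+\sN_A=\bbR^{\cY_A},\qquad \dim\sN_A=|\cY_A|-\beta(A),\qquad \dim(\sV_A\cap\sN_A)=r(A)-\beta(A).
\end{equation}
Put
\[
\gamma(A)=\tfrac12\bigl(r(A)+\beta(A)\bigr),\qquad \gamma^\star=\max_A\gamma(A),\qquad C=\gamma^\star-1\ge\tfrac12 .
\]
Call $A$ \emph{optimal} if $\gamma(A)=\gamma^\star$. Write $A\prec B$ if
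\[
A\subset B,\qquad r(A)<r(B),\qquad \sV_B\cap\bbR^{\cY_A}=\sV_A .
\]
The last condition says that the rank gained from $A$ to $B$ is visible on the new output symbols alone. A \emph{chain} is a sequence $A_1\prec\dots\prec A_\ell$ of optimal sets. Define $\kappa$ so that $\kappa+1$ is the largest length of a chain, and put
\[
H_n=n^C(\ln n)^\kappa .
\]

The \emph{closure} of $A$ is $\bar A=\{x:W_x\in\sV_A,\ \sN_{\{x\}}\subseteq\sN_A\}$. It has the same $\cY_A,\sV_A,\sN_A$ as $A$, and closure preserves inclusions. A \emph{maximal chain} is a chain of $\kappa+1$ closed sets. Closing the sets of a longest chain shows that one exists.

Along a chain we abbreviate $\cY_{A_i},\sV_{A_i},\sN_{A_i},r(A_i)$ by $\cY_i,\sV_i,\sN_i,r_i$, with $A_0=\varnothing$. We put $\sL_i=\sV_i\cap\sN_i$ and $g_i=\dim\sL_i$. By \eqref{eq:dims},
\begin{equation}\label{eq:balance}
r_i-g_i/2=\gamma^\star\quad(i\ge1),\qquad r_0=g_0=0 .
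\end{equation}

\begin{lemma}\label{lem:lin}
\begin{enumerate}
\item[(i)] If $A\subseteq B$, $\sV_A=\sV_B$ and $B$ is optimal, then $\sN_A=\sN_B$.
\item[(ii)] The relation $\prec$ is transitive.
\item[(iii)] For every chain there are subspaces $\sU_1\subseteq\dots\subseteq\sU_\ell$ with $\bbR^{\cY_i}=\sV_i\oplus\sU_i$ and $\sN_i=\sL_i\oplus\sU_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\cY_A=\cY_B$ and $\sN_A\subseteq\sN_B$. A strict inclusion would give $\gamma(A)>\gamma(B)$.

(ii) If $A\prec B\prec B'$, then $\sV_{B'}\cap\bbR^{\cY_A}=(\sV_{B'}\cap\bbR^{\cY_B})\cap\bbR^{\cY_A}=\sV_A$.

(iii) Start from $\sU_0=0$. Inductively, $\sV_i\cap\sU_{i-1}=\sV_{i-1}\cap\sU_{i-1}=0$. By \eqref{eq:dims}, $\sU_{i-1}$ extends inside $\sN_i$ to a complement $\sU_i$ of $\sV_i$ in $\bbR^{\cY_i}$. Intersecting with $\sN_i$ gives the second identity.
\end{proof}

Let $z^{(i)}$ be $z$ with its entries outside $\cY_i\setminus\cY_{i-1}$ set to zero, and put $\sE_i=\{z^{(i)}:z\in\sV_i\}$. On $\sV_i$ the map $z\mapsto z^{(i)}$ has kernel $\sV_{i-1}$, so $\dim\sE_i=r_i-r_{i-1}$. The following assumption is needed only for the matching achievability bound.

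\begin{assumption}\label{ass}
Distinct maximal chains have distinct sequences $(\sE_1,\dots,\sE_{\kappa+1})$.
\end{assumption}

\begin{remark}\label{rem:ass}
Suppose any two rows have overlapping supports, as for strictly positive, erasure and Z-channels. Then $\beta(A)=1$ for all nonempty $A$, and $\cX$ is the only closed optimal set. So $C=(\rank W-1)/2$, $\kappa=0$, and Assumption~\ref{ass} holds. The set $\cX$ is also the only closed optimal set of a block-diagonal channel with positive blocks. In general, when $\kappa=0$ the assumption says that distinct closed optimal sets have distinct spans, which is automatic if the rows are linearly independent.
\end{remark}

\section{Achievability Bounds}\label{sec:ach}

We use the inputs of $A_i\setminus A_{i-1}$ about $T_i$ times each. Every choice of the scales supports order $n^C$ messages, and the decoder can also recognize the scales.

\begin{theorem}\label{thm:ach}
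For every $W$ and $\epsilon\in(0,1)$, $M^\star(n,\epsilon)\ge c_\epsilon H_n$ for all large $n$.
\end{theorem}

\begin{proof}
Take a chain of length $\ell=\kappa+1$. Choose nested sets $X_i\subseteq A_i$ whose rows form bases of the $\sV_i$, with $X_0=\varnothing$, and fix $x_1\in X_1$. Let $T_1=n/(4k)$ and $T_{\ell+1}=1$. Let $T_2,\dots,T_\ell$ be powers of $4$ with $T_1>T_2>\dots>T_\ell\ge\sqrt n$. There are at least $c'(\ln n)^\kappa$ such vectors $T$.

For a given $T$, consider the $t\in\cT_n$ supported on $X_\ell$ with $t_x\in[T_i,2T_i]$ for all $x\in X_i\setminus X_{i-1}$ other than $x_1$. Their number is at least $c'n^{-1}\prod_iT_i^{r_i-r_{i-1}}$.

Let $G$ be the projection of $\bbR^{\cY_\ell}$ onto $\sV_\ell$ along $\sU_\ell$. By Lemma~\ref{lem:lin}(iii), it maps $\sN_i$ into $\sL_i$. The centered output of an input in $X_i$ lies in $\sN_i$. Therefore, by independence,
\[
\mathbb E\dist\bigl(G(N_t)-tW,\sL_i\bigr)^2\le c\sum_{x\notin X_i}t_x\le cT_{i+1},\qquad 0\le i\le\ell .
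\]
By Chebyshev's inequality, for a suitable $R=R(W,\epsilon)\ge1$ the region
\[
\mathcal D_t=\bigl\{\nu\in\bbR^{\cY_\ell}:\dist(G(\nu)-tW,\sL_i)\le R\sqrt{T_{i+1}}\ \text{ for }0\le i\le\ell\bigr\}
\]
has $P_t$-probability at least $1-\epsilon$.

If $\mathcal D_t$ meets $\mathcal D_{t'}$ for the same $T$, then $(t-t')W$ lies in a rectangular box in $\sV_\ell$. This box has $g_i-g_{i-1}$ sides of length $4R\sqrt{T_i}$ for each $i$, and its other sides have length $4R$. The map $t\mapsto tW$ is a bijection from $\bbZ^{X_\ell}$ onto a fixed lattice of $\sV_\ell$. So each $t$ conflicts with at most $c_\epsilon\prod_iT_i^{(g_i-g_{i-1})/2}$ others. By \eqref{eq:balance}, greedy selection gives at least
\[
c'_\epsilon\,n^{-1}\prod_iT_i^{\,r_i-r_{i-1}-(g_i-g_{i-1})/2}=c'_\epsilon\,n^{-1}T_1^{\gamma^\star}
\]
compositions with disjoint regions. This has order $n^C$.

Finally, let $x\in X_i\setminus X_{i-1}$ with $i\ge2$, and let $\nu\in\mathcal D_t$. Since $\sL_{i-1}\subseteq\sV_{i-1}$, the coefficient of $W_x$ in $G(\nu)$ is within $cR\sqrt{T_i}$ of $t_x$. For large $n$ it lies in $(0.9T_i,2.1T_i)$, and so it determines $T_i$. Regions belonging to different $T$ are therefore disjoint, and the union of the codes proves the theorem.
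\end{proof}

\section{Converse Bounds}\label{sec:conv}

By \eqref{eq:code}, $M^\star(n,\epsilon)\le S(\cT_n)/(1-\epsilon)$. We bound $S(\cT_n)$ by sorting the compositions according to the orders of magnitude of their entries.

\subsection{A Uniform Pointwise Estimate}

\begin{lemma}\label{lem:env}
For every composition $t$ and every $\nu\in\bbZ^{\cY}$, with $\Gamma_t=I+\Sigma(t)$,
\[
P_t(\nu)\le c\,(\det\Gamma_t)^{-1/2}\exp\bigl(-\|\nu-tW\|_{\Gamma_t}\bigr).
\]
\end{lemma}

\begin{proof}
See Appendix~\ref{app:env}.
\end{proof}

\subsection{Profiles}

Let $J=\lfloor\log_2(n/k)\rfloor$. The \emph{profile} of $t\in\cT_n$ is the decreasing sequence of nonempty closed sets
\[
B_j=\overline{\{x:t_x\ge2^j\}},\qquad 0\le j\le J .
\]
Put $B_j=\varnothing$ for $j>J$. A \emph{run} is a maximal interval of levels in $[0,J]$ on which $B_j$ is constant. There are at most $k$ runs. For $A\subseteq B$ let
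\[
\chi(A,B)=\dim(\sV_B\cap\bbR^{\cY_A})-r(A)\ge0,
\]
which is nondecreasing in $B$. The \emph{deficit} of the profile is
\[
\Delta=\sum_{j=0}^J\bigl[\gamma^\star-\gamma(B_j)+\chi(B_{2j},B_j)\bigr]\in\tfrac12\bbZ_{\ge0}.
\]

\begin{lemma}\label{lem:profile}
If $\cF\subseteq\cT_n$ is the set of compositions with a given profile, then $S(\cF)\le c\,n^C2^{-\Delta}$.
\end{lemma}

\begin{proof}
Define
\[
\Gamma=I+\sum_{j=0}^J4^j\Pi(\sN_{B_{2j}}),\qquad
\Gamma'=I+\sum_{j=0}^J4^j\Pi(\sV_{B_j}+\sN_{B_{2j}})\succeq\Gamma .
\]
We have $t_x\asymp\sum_{j\le J}2^j\mathbf 1\{t_x\ge2^j\}$ and $\sum_{x\in A}\Sigma_x\asymp\Pi(\sN_A)$. Hence $\Gamma_t\asymp\Gamma$ for $t\in\cF$. Also $\|z\|_{\Gamma'}\le2^{-j}\|z\|$ for $z\in\sV_{B_j}$, so $\|tW\|_{\Gamma'}\le c$. Lemma~\ref{lem:env} gives
\[
\max_{t\in\cF}P_t(\nu)\le c(\det\Gamma)^{-1/2}e^{-c'\|\nu\|_{\Gamma'}} .
\]
Fix $x_0\in B_J$. The cubes $\nu+iW_{x_0}+[0,1/m)^m$, for integer vectors $\nu$ with $|\nu|=n$ and integers $0\le i<n$, are disjoint. On each of them $\|z\|_{\Gamma'}\le\|\nu\|_{\Gamma'}+c$. Thus
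\[
n\sum_{|\nu|=n}e^{-c'\|\nu\|_{\Gamma'}}\le c\int_{\bbR^m}e^{-c'\|z\|_{\Gamma'}}dz\le c(\det\Gamma')^{1/2}.
\]
The subspaces defining $\Gamma$ are nested, as are those defining $\Gamma'$. Diagonalizing each matrix gives $S(\cF)\le cn^{-1}2^E$, where
\[
E=\sum_{j=0}^J\bigl[\dim(\sV_{B_j}+\sN_{B_{2j}})-\dim\sN_{B_{2j}}\bigr].
\]
For $A\subseteq B$, \eqref{eq:dims} gives $\sV_B+\sN_A=\sV_B+\bbR^{\cY_A}$. Hence
\[
\dim(\sV_B+\sN_A)-\dim\sN_A=r(B)+\beta(A)-r(A)-\chi(A,B).
\]
Since there are at most $k$ runs, $\sum_j(\beta-r)(B_{2j})=\frac12\sum_j(\beta-r)(B_j)+O(1)$. Therefore $E=(J+1)\gamma^\star-\Delta+O(1)$.
\end{proof}

\begin{lemma}\label{lem:runs}
Let $c_0=(k+4)^{k+1}$. The sets whose runs are longer than $c_0(2\Delta+1)$, if there are any, form a chain.
\end{lemma}

\begin{proof}
For some $L=(2\Delta+1)(k+4)^i$ with $0\le i\le k$, no run has length in $(L,(k+4)L]$. Call a run long if its length exceeds $(k+4)L$. A non-optimal set adds at least $1/2$ to $\Delta$ at each of its levels, so the set of a long run is optimal.

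Take two consecutive long runs, with sets $A\subsetneq B$. Let $A$ occupy the levels $(a,a']$, and let $b$ be the top level of $B$. Then
\[
a-b\le kL,\qquad b\ge(k+4)L,\qquad a'-a>4L,
\]
so $a+4L\le\min\{a',2b\}$. For each of the $2L$ integers $j$ with $a<2j\le a+4L$, we thus have $B_{2j}=A$ and $B_j\supseteq B$. Since $2L>\Delta$, it follows that $\chi(A,B)=0$.

If $r(A)=r(B)$, Lemma~\ref{lem:lin}(i) would give $B\subseteq\bar A=A$. Hence $A\prec B$, and the long runs form a chain. By transitivity, so does any subfamily of them.
\end{proof}

\subsection{Order-Optimal Converse}

\begin{theorem}\label{thm:conv}
For every $W$ and all large $n$, $S(\cT_n)\le cH_n$.
\end{theorem}

\begin{proof}
A profile is specified by its sets, the place of a longest run, and the lengths of the other runs. By Lemma~\ref{lem:runs}, at most $\kappa$ of these other lengths exceed $c_0(2\Delta+1)$. So at most $c(2\Delta+1)^k(J+1)^\kappa$ profiles have deficit $\Delta$. Lemma~\ref{lem:profile} gives
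\begin{equation}\label{eq:sum}
S(\cT_n)\le cH_n\sum_{\Delta\in\frac12\bbZ_{\ge0}}(2\Delta+1)^k2^{-\Delta},
\end{equation}
and the series converges.
\end{proof}

Theorems~\ref{thm:ach} and~\ref{thm:conv} prove \eqref{eq:main1}.

\begin{corollary}\label{cor:order}
For every $W$ and $\epsilon\in(0,1)$,
\[
\log M^\star(n,\epsilon)=C\log n+\kappa\log\ln n+O_{W,\epsilon}(1).
\]
In particular, the logarithmic $\epsilon$-capacity equals $C$ for all $\epsilon\in(0,1)$.
\end{corollary}

\section{Gaussian Limit and Refined Converse}\label{sec:gauss}

We now show that the compositions that matter split into small boxes, each of which converges to a translation-invariant experiment. The definitions below are made separately for each maximal chain. We write $\ell=\kappa+1$, $\beta=\beta(A_\ell)$ and $d=r_\ell-1$.

\subsection{Regular Compositions}

A \emph{scale vector} $T$ has $T_1=n$, integer powers $T_2,\dots,T_\ell$ of $e$, and $T_i\ge T_{i+1}\ln n$ for $1\le i\le\ell$, where $T_{\ell+1}=1$. There are $(1+o(1))(\ln n)^\kappa/\kappa!$ scale vectors.

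Given $T$ and $t$, put $\tau_x=t_x/T_i$ for $x\in A_i\setminus A_{i-1}$. Let $s$ be the part of $t$ outside $A_\ell$. Define
\[
\mu=\sum_{x\in A_\ell}t_xW_x,\qquad u_i(\tau)=\sum_{x\in A_i\setminus A_{i-1}}\tau_xW_x^{(i)}\in\sE_i .
\]
For a positive integer $D$, let $\cQ_D$ be the compact set of $\tau\in[0,D]^{A_\ell}$ such that the rows $\{W_x:x\in A_i,\ \tau_x\ge1/D\}$ span $\sV_i$ for every $i$. By Lemma~\ref{lem:lin}(i), the noise space of these inputs is then $\sN_i$. Call $t$ \emph{$D$-regular} for the chain and $T$ if
\[
\tau\in\cQ_D,\qquad s_x\le D\ \text{ for }x\notin A_\ell,\qquad 1\le|u_i(\tau)|\le e\ \text{ for }i\ge2 .
\]

\begin{lemma}\label{lem:regular}
For every $\zeta>0$ there is a $D$ with the following property. For large $n$, the set $\cF$ of compositions that are $D$-regular for no maximal chain and scale vector satisfies $S(\cF)\le\zeta H_n$.
\end{lemma}

\begin{proof}
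By \eqref{eq:sum}, the profiles with deficit above a suitable $\Delta_0$ contribute at most $\zeta H_n/2$. Among the others, the count in Theorem~\ref{thm:conv} shows that only $o(J^\kappa)$ have fewer than $\kappa+1$ runs longer than $\sqrt J$. These contribute $o(H_n)$.

In each remaining profile, Lemma~\ref{lem:runs} shows that the runs longer than $\sqrt J$ form a maximal chain, and that all other runs have bounded length. Here and below, bounds depend only on $W$ and $\Delta_0$. Let $j_i$ be the top level of the run of $A_i$. Then $2^{j_1}$ has order $n$, the counts outside $A_{i-1}$ are $O(2^{j_i})$, and the counts outside $A_\ell$ are $O(1)$.

The inputs with $t_x\ge2^{j_i}$ lie in $A_i$ and span $\sV_i$. One of them has $W_x^{(i)}\ne0$, so $\sum_{x\in A_i\setminus A_{i-1}}t_x|W_x^{(i)}|$ has order $2^{j_i}$. For $i\ge2$, let $T_i$ be the largest integer power of $e$ not exceeding this sum. The ratios $T_i/T_{i+1}$ are at least of order $2^{\sqrt J}$, so $T$ is a scale vector for large $n$. Induction on $i$ gives $\tau\in\cQ_D$ for a bounded $D$.
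\end{proof}

\subsection{Local and Global Coordinates}

Choose an input $x_j\in A_\ell$ in each of the $\beta$ components, with $x_1\in A_1$. Choose complements $\sV_i=\sV_{i-1}\oplus\sV^{(i)}$, $\sL_i=\sL_{i-1}\oplus\sL^{(i)}$ and $\sU_i=\sU_{i-1}\oplus\sU^{(i)}$. Then
\[
\bbR^{\cY}=\operatorname{span}(W_{x_1},\dots,W_{x_\beta})\oplus\bbR^{\cY\setminus\cY_\ell}\oplus\bigoplus_{i=1}^\ell\bigl(\sL^{(i)}\oplus\sU^{(i)}\bigr).
\]
Let $\omega_i(z)$ be the part of $z$ in $\sL^{(i)}\oplus\sU^{(i)}$, written in fixed bases of these two spaces. Let $\sigma(z)$ list the totals of $z$ on the blocks $2,\dots,\beta$ of $\cY_\ell$, and the entries of $z$ outside $\cY_\ell$. The linear map
\[
\Theta_T(z)=\bigl(\sigma(z),\,T_1^{-1/2}\omega_1(z),\dots,T_\ell^{-1/2}\omega_\ell(z)\bigr)
\]
is injective on the hyperplane $|z|=n$.

The $\beta-1$ block totals and the $g_\ell$ coordinates along the $\sL^{(i)}$ are the \emph{position coordinates}. There are $d$ of them, and all other coordinates of $\Theta_T$ vanish on $\sV_\ell$. For a positive integer $R$, a \emph{cube} is a set $Rj+[0,R)^d$, $j\in\bbZ^d$, in the position coordinates. Its \emph{box} is the set of $D$-regular $t$ for which $\Theta_T(\mu)$ lies in the cube.

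To locate the cubes globally, write $\mu\in\sV_\ell$ as $\sum_i\mu_i$ with $\mu_i\in\sV^{(i)}$. With $v=W_{x_1}$, put
\[
\mathsf u_T(\mu)=\Bigl(v+\frac{\mu_1-|\mu_1|v}{n},\ \frac{\mu_2^{(2)}}{T_2},\ \dots,\ \frac{\mu_\ell^{(\ell)}}{T_\ell}\Bigr).
\]
This is an affine bijection from $\{\mu\in\sV_\ell:|\mu|=n\}$ onto $\mathbb A=\{u\in\prod_i\sE_i:|u_1|=1\}$. Through it, the cubes tile $\mathbb A$. Let $du$ be the image on $\mathbb A$ of Lebesgue measure in the position coordinates when $n=T_1=\dots=T_\ell=1$.

By \eqref{eq:balance}, for general $T$ every tile has measure
\begin{equation}\label{eq:tile}
R^d\,n\prod_iT_i^{(g_i-g_{i-1})/2-(r_i-r_{i-1})}=R^dn^{-C}.
\end{equation}
Since $\sL^{(i)}\subseteq\sV_i$, the tiles have diameter $o(1)$, uniformly in $T$. For a $D$-regular $t$, the inputs outside $A_i$ have counts $o(T_i)$, so $\mathsf u_T(\mu)=u(\tau)+o(1)$. All limits of such positions lie in the compact set
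\[
\Omega=\{u\in\mathbb A:\ u_i\ge0\text{ for all }i,\quad 1\le|u_i|\le e\text{ for }i\ge2\}.
\]

\subsection{The Limit Experiment}

For $u\in\Omega$, let $\cG(u,D,R)$ be the family of laws of
\begin{equation}\label{eq:limit}
h+\bigl(\sigma(N_s),Z_1,\dots,Z_\ell\bigr),
\end{equation}
where the parameters range as follows.
\begin{itemize}
\item The shift $h$ has block totals in $\{0,\dots,R-1\}$, its other position coordinates in $[0,R]$, and its remaining coordinates zero.
\item The composition $s$ lies in $\{0,\dots,D\}^{\cX\setminus A_\ell}$.
\item For some $\tau\in\cQ_D$ with $u(\tau)=u$, the vector $Z_i$ has the law of $\omega_i(Z)$, where $Z\sim\mathcal N(0,\sum_{x\in A_i\setminus A_{i-1}}\tau_x\Sigma_x)$.
\end{itemize}
The vectors $N_s,Z_1,\dots,Z_\ell$ are independent. The family may be empty.

The $Z_i$ are nondegenerate, uniformly over $\cQ_D$. So the densities of \eqref{eq:limit}, with respect to counting measure times Lebesgue measure, are at most $c_De^{-\|\cdot-h\|}$. Let $F^{\rm in}_\lambda$ be defined like $F_\lambda$, but integrating only over points whose position coordinates lie in $[0,R)^d$. Then
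\begin{equation}\label{eq:bdry}
S(\cG(u,D,R))\le c_DR^d,\qquad 0\le F_\lambda(\cG(u,D,R))-F^{\rm in}_\lambda(\cG(u,D,R))\le c_DR^{d-1}.
\end{equation}
The family $\cG(u,D,R')$ is covered by $\lceil R'/R\rceil^d$ translates of $\cG(u,D,R)$. By subadditivity, the limit
\[
f_D(\lambda,u)=\lim_{R\to\infty}R^{-d}F_\lambda(\cG(u,D,R))
\]
exists. It is nondecreasing in $D$. It is measurable in $u$, because $F_\lambda(\cG(u,D,R))$ is upper semicontinuous in $u$ by compactness of the parameters. Define
\begin{equation}\label{eq:K}
G_W(\lambda)=\frac1{\kappa!}\sum_{\text{maximal chains}}\int_\Omega\sup_Df_D(\lambda,u)\,du,\qquad
K(W,\epsilon)=\inf_{0<\lambda<1-\epsilon}\frac{G_W(\lambda)}{1-\epsilon-\lambda}.
\end{equation}

Let $\xi$ be an independent vector, uniform on a fixed bounded fundamental domain of the lattice $\bbZ^{\cY}\cap\sN_\ell$ in $\sN_\ell$. Since $N_t$ can be recovered from $\Theta_T(N_t+\xi)$, observing the latter does not change any value $S(\cC)$.

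\begin{lemma}\label{lem:llt}
Let $n\to\infty$ along any scale vectors. Suppose that $s$ is fixed and that $\tau$ converges to a point of $\cQ_D$. Then $\Theta_T(N_t+\xi-\mu)$ converges in total variation to the corresponding vector $(\sigma(N_s),Z_1,\dots,Z_\ell)$.
\end{lemma}

\begin{proof}
See Appendix~\ref{app:llt}.
\end{proof}

\subsection{Refined Converse}

\begin{theorem}\label{thm:refined}
For every $W$, $\lambda>0$ and $\epsilon\in(0,1)$,
\[
\limsup_{n\to\infty}\frac{F_\lambda(\cT_n)}{H_n}\le G_W(\lambda),\qquad
\limsup_{n\to\infty}\frac{M^\star(n,\epsilon)}{H_n}\le K(W,\epsilon).
\]
\end{theorem}

\begin{proof}
Fix $\zeta>0$, take $D$ from Lemma~\ref{lem:regular}, and fix $R$. By subadditivity, $F_\lambda(\cT_n)$ is at most $\zeta H_n$ plus the sum of $F_\lambda(\text{box})$ over all maximal chains, scale vectors and boxes.

Within a box, $\Gamma_t$ is comparable to $\Gamma=I+\sum_iT_i\Pi(\sN_i)$, and the means differ by a bounded amount in $\|\cdot\|_\Gamma$. The constants depend on $D$ and $R$. Since $\Gamma\succeq I$, summing Lemma~\ref{lem:env} over $\bbZ^{\cY}$ gives $S(\text{box})\le c_{D,R}$. So $F_\lambda(\text{box})$ is attained by a bounded number of compositions.

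Fix a chain. Let $\phi_{n,T}(u)$ be $F_\lambda$ of the box whose tile contains $u\in\mathbb A$. These functions are uniformly bounded and supported in a fixed bounded set. We claim that for any sequence of scale vectors,
\begin{equation}\label{eq:usc}
\limsup_{n\to\infty}\phi_{n,T}(u)\le F_\lambda(\cG(u,D,R))\,\mathbf 1\{u\in\Omega\}.
\end{equation}
Indeed, pass to a subsequence attaining the upper limit, and take optimal sets in the boxes. Along a further subsequence, their size is constant and each member has a constant $s$, a convergent $\tau$, and a convergent offset $h$ of $\Theta_T(\mu)$ from the corner of the cube. Each limiting $\tau$ satisfies $u(\tau)=u$, so $u\in\Omega$ unless the sets are empty. By Lemma~\ref{lem:llt}, the recentered laws converge in total variation to members of $\cG(u,D,R)$. This proves \eqref{eq:usc}.

By \eqref{eq:tile}, the boxes of one scale vector contribute $n^CR^{-d}\int\phi_{n,T}\,du$. Apply the reverse Fatou lemma to a sequence of maximizing scale vectors, and multiply by the number of scale vectors. This gives
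\[
\limsup_{n\to\infty}\frac{F_\lambda(\cT_n)}{H_n}\le\zeta+\frac1{\kappa!}\sum_{\text{maximal chains}}\int_\Omega R^{-d}F_\lambda(\cG(u,D,R))\,du .
\]
Let $R\to\infty$, using \eqref{eq:bdry} and dominated convergence. The right side becomes at most $\zeta+G_W(\lambda)$, which proves the first claim. The second follows because \eqref{eq:code} gives $(1-\epsilon-\lambda)M^\star(n,\epsilon)\le F_\lambda(\cT_n)$.
\end{proof}

\section{Matching Achievability}\label{sec:match}

We place a nearly optimal code for the limit experiment in each cube. Assumption~\ref{ass} ensures that codes from different chains do not interfere.

\begin{theorem}\label{thm:exact}
Under Assumption~\ref{ass}, and in particular for every strictly positive $W$, for every $\epsilon\in(0,1)$ we have $0<K(W,\epsilon)<\infty$ and
\[
\lim_{n\to\infty}\frac{M^\star(n,\epsilon)}{n^C(\ln n)^\kappa}=K(W,\epsilon).
\]
\end{theorem}

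\begin{proof}
\emph{Step 1: disjoint output cells.} Call $u\in\Omega$ generic if the following hold:
\begin{itemize}
\item each $u_i$ is positive on $\cY_i\setminus\cY_{i-1}$;
\item $1<|u_i|<e$ for $i\ge2$;
\item $u_i\notin\sE_i'$ whenever another maximal chain has an $i$th space $\sE_i'\not\supseteq\sE_i$.
\end{itemize}
Almost every $u$ is generic. For each maximal chain fix a compact set $\Omega_0$ of generic points. Fix $D$, $R$ and a small $\eta>0$.

Let $b$ range over the triples consisting of a maximal chain, a scale vector, and a cube whose tile meets $\Omega_0$. The \emph{cell} $\mathcal O_b$ consists of the count vectors $\nu$ such that the position coordinates of $\Theta_T(\nu)$ lie in the cube, $(\nu^{(i)}/T_i)_i$ is within $\eta$ of $\Omega_0$, and $\nu_y\le kD$ for $y\notin\cY_\ell$.

For small $\eta$ and large $n$ the cells are disjoint. Indeed, the entries of $\nu\in\mathcal O_b$ have order $T_i$ on $\cY_i\setminus\cY_{i-1}$ and are bounded outside $\cY_\ell$. Since $T_i/T_{i+1}\ge\ln n$, the vector $\nu$ determines the sets $\cY_i$. The inequalities $T_i<|\nu^{(i)}|<eT_i$ for $i\ge2$ then determine $T$. If two chains have $\sE_i\ne\sE_i'$, one of these spaces does not contain the other, so their compact sets of generic $u_i$ are disjoint. By Assumption~\ref{ass}, $\nu$ determines the chain, and hence the cube.

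\emph{Step 2: realizing the limit laws.} Fix $u\in\Omega_0$, a member of $\cG(u,D,R)$ with parameters $(h,s,\tau)$, and any sequence of scale vectors. Consider the cube whose tile contains $u$. Let $\mu^*\in\sV_\ell$ satisfy $|\mu^*|=n-|s|$ and have offset $h$ from the corner of this cube. Then $\mathsf u_T(\mu^*)\to u$.

Start from the real counts $T_i\tau_x$, $x\in A_i\setminus A_{i-1}$. Since $u(\tau)=u$, their mean output differs from $\mu^*$ by $o(T_i)$ in each component $\sV^{(i)}$. The inputs of $A_i$ with $\tau_x\ge1/D$ span $\sV_i$ and have counts at least $T_i/D$. Changing these counts by $o(T_i)$, for each $i$, therefore gives nonnegative real counts with mean output exactly $\mu^*$.

The new counts have an integer sum on each component of $A_\ell$, because the block totals of $\mu^*$ are integers. Round them while preserving these sums, which changes $\mu^*$ by a bounded vector of $\sL_\ell$. Appending $s$ gives $t\in\cT_n$. By Lemma~\ref{lem:llt}, its recentered law converges in total variation to the chosen member. Moreover, $N_t^{(i)}/T_i\to u_i$ in probability, because this vector has mean $u_i+o(1)$ and variance $O(1/T_i)$. So the last two conditions defining the cell hold with probability tending to one.

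\emph{Step 3: the penalized value.} For $0\le j\le j_0$ and $\lambda\ge0$, put
\[
s_b(j)=\max_{\cC\subseteq\cT_n,\ |\cC|\le j}\ \sum_{\nu\in\mathcal O_b}\max_{t\in\cC}P_t(\nu),\qquad
\Psi_n(\lambda)=\sum_b\max_{0\le j\le j_0}\{s_b(j)-\lambda j\}.
\]
Let $\lambda>0$ and $j_0\ge c_DR^d/\lambda$, with $c_D$ from \eqref{eq:bdry}. By Step 2, along any sequence of scale vectors, the term of the cube containing $u$ has lower limit at least $F^{\rm in}_\lambda(\cG(u,D,R))$. The vector $\xi$ does not affect this, since it moves only the continuous coordinates, and moves them by $o(1)$. Fatou's lemma and \eqref{eq:tile} give
\begin{equation}\label{eq:lsc}
\liminf_{n\to\infty}\frac{\Psi_n(\lambda)}{H_n}\ge\frac1{\kappa!}\sum_{\text{maximal chains}}\int_{\Omega_0}R^{-d}F^{\rm in}_\lambda(\cG(u,D,R))\,du .
\end{equation}
Let $\Omega_0$ increase to the set of generic points, then let $R\to\infty$, and then $D\to\infty$. By \eqref{eq:bdry}, the right side tends to $G_W(\lambda)$. As the cells are disjoint, $\Psi_n\le S(\cT_n)\le cH_n$. So $G_W$ is bounded, and $K:=K(W,\epsilon)$ is finite.

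Theorems~\ref{thm:ach} and~\ref{thm:refined} give $K>0$. They also give $G_W(1-\epsilon/2)>0$, since $F_{1-\epsilon/2}(\cT_n)\ge\frac\epsilon4M^\star(n,\epsilon/4)$ by \eqref{eq:code}.

\emph{Step 4: removing the penalty.} Fix $0<\rho<K$. Put $M=\lfloor\rho H_n\rfloor$ and $3\zeta=(1-\rho/K)G_W(1-\epsilon/2)$. The function $G_W$ is nonincreasing and satisfies $G_W(\lambda)\ge K(1-\epsilon-\lambda)$. Hence
\[
G_W(\lambda)\ge\rho(1-\epsilon-\lambda)+3\zeta,\qquad 0<\lambda\le1-\epsilon/2 .
\]
Choose a finite grid in $(0,1-\epsilon/2]$ that meets $[\lambda,\lambda+\zeta/\rho]$ for every $\lambda\in[0,1-\epsilon/2]$. By \eqref{eq:lsc}, we can fix $D,R,\Omega_0,j_0$ so that $\Psi_n\ge(G_W-\zeta)H_n$ on the grid for large $n$. Since $\Psi_n$ is nonincreasing,
\[
\Psi_n(\lambda)\ge\bigl(\rho(1-\epsilon-\lambda)+\zeta\bigr)H_n,\qquad 0\le\lambda\le1-\epsilon/2 .
\]
For larger $\lambda$ we use $\Psi_n\ge0$. For large $n$ it follows that
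\begin{equation}\label{eq:dual}
\min_{\lambda\ge0}\{\Psi_n(\lambda)+\lambda M\}\ge(1-\epsilon)M+j_0 .
\end{equation}

Consider the linear program that chooses a law for $j_b\in\{0,\dots,j_0\}$ in each cell, and maximizes $\sum_b\mathbb E\,s_b(j_b)$ subject to $\sum_b\mathbb E\,j_b\le M$. By duality, its value is the left side of \eqref{eq:dual}. Only one constraint couples the cells, so a basic optimal solution randomizes in at most one cell. Setting $j_b=0$ in that cell loses at most $j_0$.

The union $\cC$ of the selected sets of compositions has $|\cC|\le M$. Since the cells are disjoint, $S(\cC)\ge\sum_bs_b(j_b)\ge(1-\epsilon)M$. By \eqref{eq:code}, $M^\star(n,\epsilon)\ge\lfloor\rho H_n\rfloor$. Let $\rho\uparrow K$ and apply Theorem~\ref{thm:refined}.
\end{proof}

\section{Explicit Constants and Numerical Results}\label{sec:explicit}

\subsection{Channels With Overlapping Rows}

Suppose that any two rows of $W$ have overlapping supports. This includes the whole setting of \cite{feng}. Let $\cP_W$ be the convex hull of the rows, of dimension $d=\rank W-1$. Let the columns of $A_W$ be an orthonormal basis of its direction space. For an input distribution $p$ with $q=pW>0$, put
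\[
I_W(q)=A_W^\top\diag(1/q)A_W,\qquad V(p)=I_W(q)^{-1}-A_W^\top\Cov_{X\sim p}(W_X)A_W .
\]
Define the constants of the standard Gaussian problem by
\[
\psi_d(\lambda)=\lim_{R\to\infty}R^{-d}F_\lambda\bigl(\{\mathcal N(h,I_d):h\in[0,R]^d\}\bigr),\qquad
\rho_d(\epsilon)=\inf_{0<\lambda<1-\epsilon}\frac{\psi_d(\lambda)}{1-\epsilon-\lambda}.
\]
The number $\rho_d(\epsilon)$ plays the role of the optimal density of an infinite constellation with error probability $\epsilon$ \cite{poltyrev,ingber}.

\begin{theorem}\label{thm:explicit}
For these channels, $M^\star(n,\epsilon)\sim K(W,\epsilon)n^{d/2}$, where $K$ is given by \eqref{eq:K} with
\begin{equation}\label{eq:Gpos}
G_W(\lambda)=\int_{\cP_W}\lim_{R\to\infty}R^{-d}F_\lambda\bigl(\{\mathcal N(h,V(p)):h\in[0,R]^d,\ pW=q\}\bigr)\,d\mathrm{vol}_d(q).
\end{equation}
Suppose in addition that $\cP_W$ is a simplex, as happens when $d=1$ or the rows are linearly independent. Keep one input for each vertex, and let $p_q$ be the distribution on these inputs with $p_qW=q$. Then
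\begin{equation}\label{eq:simplex}
K(W,\epsilon)=\rho_d(\epsilon)\int_{\cP_W}\frac{d\mathrm{vol}_d(q)}{\sqrt{\det V(p_q)}} .
\end{equation}
\end{theorem}

\begin{proof}
By Remark~\ref{rem:ass}, Theorem~\ref{thm:exact} applies with the single chain $A_1=\cX$, and the limit experiment has no discrete part. Almost every $q\in\cP_W$ is positive and lies in no proper subspace of $\sV_{\cX}$ spanned by rows. For such $q$, compactness shows that $\{p:pW=q\}\subseteq\cQ_D$ for large $D$. The limit experiment then observes $z\sim\mathcal N(hA_W^\top,\Sigma(p))$, where
\[
\Sigma(p)=\diag(q)-q^\top q-\Cov_p(W_X).
\]
Put $B=\diag(1/q)A_WI_W(q)^{-1}$. We have $A_W^\top B=I$ and $qB=0$, and the range of $\Cov_p(W_X)$ lies in that of $A_W$. Hence $\Sigma(p)B=A_WV(p)$. It follows that $zB\sim\mathcal N(h,V(p))$, and that $zB$ is independent of the residual $z-zBA_W^\top$. The law of the residual depends on $q$ only. Dropping it leaves $F_\lambda$ unchanged, which proves \eqref{eq:Gpos}.

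In the simplex case, every input can be simulated by a random vertex input. Each $P_t$ is then a mixture of laws of compositions supported on the vertex inputs. Since $S(\cC)$ is convex in each member, deleting the other inputs does not change $M^\star$. Now $p=p_q$ in \eqref{eq:Gpos}. Whitening the noise turns the cube into a parallelepiped of volume $R^d\det V(p_q)^{-1/2}$. Cover large parallelepipeds by translates of a fixed cube, and large cubes by translates of a fixed parallelepiped. Subadditivity shows that the integrand is $\psi_d(\lambda)\det V(p_q)^{-1/2}$, and \eqref{eq:simplex} follows.
\end{proof}

\begin{proposition}\label{prop:rho}
\begin{enumerate}
\item[(i)] $\rho_1(\epsilon)=1/\bigl(2\Phi^{-1}(1-\epsilon/2)\bigr)$.
\item[(ii)] $1/\rho_2(\epsilon)$ is the area of the centered regular hexagon of standard Gaussian measure $1-\epsilon$.
\item[(iii)] Let $\delta_d$ be the optimal sphere-packing density in $\bbR^d$, and $v_d$ the volume of the unit ball. Then $\rho_d(\epsilon)\sim\delta_d\,v_d^{-1}(2\ln(1/\epsilon))^{-d/2}$ as $\epsilon\to0$.
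\end{enumerate}
\end{proposition}

\begin{proof}
For $d=1,2$, let $g(a)$ be the Gaussian measure of the centered interval, or centered regular hexagon, of volume $a$. It is increasing and strictly concave, since $g'(a)$ is an average of the density over the expanding boundary. With $\varphi$ the standard Gaussian density, any $j$ centers satisfy
\[
\int_{[0,R]^d}\max_{i\le j}\varphi(z-h_i)\,dz\le j\,g(R^d/j).
\]
For $d=1$ this follows from concavity. For $d=2$ it is Fejes T\'oth's theorem on sums of moments \cite{gruber}. That theorem states that for a convex polygon $H$ with at most six sides, $j$ points $h_i$, and a nondecreasing function $f$, one has $\int_H\min_if(\|z-h_i\|)\,dz\ge j\int_{H_j}f(\|z\|)\,dz$, where $H_j$ is the centered regular hexagon of area $\operatorname{area}(H)/j$.

The equally spaced and hexagonal lattices attain the bound asymptotically. With \eqref{eq:bdry}, this gives $\psi_d(\lambda)=\sup_a(g(a)-\lambda)/a$. Let $g(a_\epsilon)=1-\epsilon$. Taking $a=a_\epsilon$ shows $\rho_d\ge1/a_\epsilon$. For $\lambda=g(a_\epsilon)-a_\epsilon g'(a_\epsilon)\in(0,1-\epsilon)$, concavity gives $\psi_d(\lambda)\le g'(a_\epsilon)$. Hence $\rho_d=1/a_\epsilon$, proving (i) and (ii).

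For (iii), pack balls of Gaussian measure $1-\epsilon$. Their radius is $(1+o(1))\sqrt{2\ln(1/\epsilon)}$, which gives the lower bound. For the upper bound, take $1-\lambda=\epsilon\ln(1/\epsilon)$ and define $a$ by $2\Phi(a)-1=\lambda$. If two centers are closer than $2a$, deleting one lowers $S$ by at most their total variation distance, which is below $\lambda$. So we may assume that the centers are $2a$-separated, and then $\psi_d(\lambda)\le(1-\lambda)\delta_d/(v_da^d)$. Finally, $a\sim\sqrt{2\ln(1/\epsilon)}$ and $(1-\lambda)/(1-\epsilon-\lambda)\to1$.
\end{proof}

\begin{remark}
The volume in \eqref{eq:simplex} exceeds the Fisher volume used in \cite{feng}, because a fixed composition has less output noise than an i.i.d.\ codeword. By Proposition~\ref{prop:rho}(iii), a closed form for $K$ in every dimension would determine every sphere-packing constant $\delta_d$.
\end{remark}

\subsection{Binary Inputs}

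Let $z_\epsilon=\Phi^{-1}(1-\epsilon/2)$, and parametrize $\cP_W$ by the fraction $p\in[0,1]$ of ones in the codeword. The integral in \eqref{eq:simplex} is invariant under affine changes of parameter, so $K=(2z_\epsilon)^{-1}\int_0^1V(p)^{-1/2}dp$. This gives the following values.
\[
\begin{array}{l|c|c}
\text{channel}&V(p)&\lim M^\star(n,\epsilon)/\sqrt n\\ \hline
\text{BSC, crossover }\delta<\tfrac12&\dfrac{\delta(1-\delta)}{(1-2\delta)^2}&\dfrac{1-2\delta}{2z_\epsilon\sqrt{\delta(1-\delta)}}\\[3mm]
\text{erasure probability }\delta&\dfrac{p(1-p)\delta}{1-\delta}&\dfrac{\pi}{2z_\epsilon}\sqrt{\dfrac{1-\delta}{\delta}}\\[3mm]
\text{Z-channel, }W(0|1)=\delta&\dfrac{p\delta}{1-\delta}&\dfrac1{z_\epsilon}\sqrt{\dfrac{1-\delta}{\delta}}
\end{array}
\]
The BSC example of \cite{feng} has $\delta=0.11$ and $\epsilon=10^{-3}$. The constants in \eqref{eq:old} are then $K_-\approx0.255$ and $K_+\approx0.62$, whereas $K\approx0.379$. So neither earlier bound is tight.

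\subsection{Channels With Disconnected Optimal Sets}

The zigzag channel is a $k\times k$ matrix that is positive on the diagonal and superdiagonal, and zero elsewhere. The components of $A$ are its maximal intervals of consecutive inputs. Hence $r(A)+\beta(A)\le k+1$, with equality exactly when the omitted inputs are interior and pairwise nonadjacent. Every such set has $\cY_A=\cY$, so $\kappa=0$. By Remark~\ref{rem:ass},
\[
M^\star(n,\epsilon)\sim K(W,\epsilon)\,n^{(k-1)/2},
\]
which closes the gap left in \cite{tang}.

For an example with $\kappa>0$, let $w_1,w_2,w_3>0$ sum to one, and take
\[
W=\begin{pmatrix}1&0&0\\0&1&0\\w_1&w_2&w_3\end{pmatrix}.
\]
The optimal sets are $\{1,2\}\prec\{1,2,3\}$. So $C=1$, $\kappa=1$, and there is one maximal chain. Take $x_1=2$, and use output entries $1$ and $3$ as the coordinates $\omega_2$. Then $\Omega$ is $[0,1]\times[1,e]$ with Lebesgue measure. The limit experiment is a planar Gaussian shift family, with covariance determinant $(u_2/w_3)^2w_1w_2w_3$. Integrating over $\Omega$ gives
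\[
M^\star(n,\epsilon)\sim\rho_2(\epsilon)\sqrt{\frac{w_3}{w_1w_2}}\;n\ln n .
\]
Thus an expansion of the form $C\log n+O(1)$ can fail without positivity.

\section{Conclusion}

We determined $\log M^\star(n,\epsilon)$ up to a bounded term for every noisy permutation channel. Under Assumption~\ref{ass}, which covers all strictly positive DMCs, we determined it up to $o(1)$.

The assumption can fail, for example for the channel with rows $b_1$, $b_3$, $(b_1+b_2)/2$ and $(b_2+b_3)/2$. There, two optimal sets reach the same output counts, but their noise lies in different subspaces, so their codes compete for the same outputs. Corollary~\ref{cor:order} and Theorem~\ref{thm:refined} still apply to such channels. We have not proved that $M^\star(n,\epsilon)/H_n$ converges for them.

\appendices

\section{Proof of Lemma~\ref{lem:env}}\label{app:env}

For a pair $e=\{y,y'\}$ of outputs, let $w_e$ be the sum of $t_x$ over the inputs whose support contains $e$. Put $\theta_e=\theta_y-\theta_{y'}$, for a fixed orientation, and let $\|\theta_e\|_{\mathbb T}$ be its distance to $2\pi\bbZ$.

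Let $W'$ be any channel with the same zero pattern as $W$ and with $W'\ge e^{-2}W$ entrywise. Let $P'_t$ be its count law. We have
\[
\Bigl|\sum_yW'_x(y)e^{i\theta_y}\Bigr|^2=1-2\sum_{y<y'}W'_x(y)W'_x(y')\bigl(1-\cos(\theta_y-\theta_{y'})\bigr).
\]
So the characteristic function of $P_t'$ has modulus at most
\begin{equation}\label{eq:cf}
\exp\Bigl(-c'\sum_ew_e\|\theta_e\|_{\mathbb T}^2\Bigr).
\end{equation}
Choose a spanning tree $\mathfrak T$ of maximum weight in the complete graph on $\cY$. The change of variables $\theta\mapsto(\theta_1,(\theta_e)_{e\in\mathfrak T})$ is integral and unimodular. Fourier inversion therefore gives
\[
\max_\nu P_t'(\nu)\le c\prod_{e\in\mathfrak T}(1+w_e)^{-1/2}.
\]
Every edge on the tree path joining the ends of a pair $e$ has weight at least $w_e$. Hence
\[
\theta\Gamma_t\theta^\top\le\|\theta\|^2+\sum_ew_e\theta_e^2\le c\Bigl(\theta_1^2+\sum_{e\in\mathfrak T}(1+w_e)\theta_e^2\Bigr).
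\]
Taking determinants gives $\det\Gamma_t\le c\prod_{e\in\mathfrak T}(1+w_e)$. Thus $\max_\nu P'_t(\nu)\le c(\det\Gamma_t)^{-1/2}$.

Now let $z=\nu-tW$. If $z=0$, take $W'=W$. Otherwise put $\eta=z\Gamma_t^{-1}/\|z\|_{\Gamma_t}$. Then $\eta\Gamma_t\eta^\top=1$, so $\|\eta\|\le1$, and $\langle\eta,z\rangle=\|z\|_{\Gamma_t}$. The tilted channel $W'_x(y)\propto W_x(y)e^{\eta_y}$ satisfies the conditions above, and
\[
P_t(\nu)=P_t'(\nu)\,e^{-\|z\|_{\Gamma_t}}\,\mathbb E\,e^{\langle\eta,N_t-tW\rangle}.
\]
The last exponent is a sum of independent centered variables with values in $[-2,2]$ and total variance at most $1$. Since $e^a\le1+a+2a^2$ on $[-2,2]$, the expectation is at most $e^2$. This proves the lemma.

\section{Proof of Lemma~\ref{lem:llt}}\label{app:llt}

Conditionally on $N_s$, the inputs outside $A_\ell$ add $\sigma(N_s)$ to the discrete coordinates and $o(1)$ to the continuous ones. Translation of a nondegenerate Gaussian is continuous in total variation, so we may take $s=0$. Then $N_t-\mu$ lies in a coset of $\Lambda=\bbZ^{\cY}\cap\sN_\ell$ in $\sN_\ell$.

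An input of $A_j\setminus A_{j-1}$ has its noise in $\sN_j$. It contributes nothing to $\omega_i$ for $i>j$. For $i<j$, such inputs contribute variance $O(T_j/T_i)=o(1)$ to $T_i^{-1/2}\omega_i$. The scaled summands are uniformly $o(1)$. By the Lindeberg--Feller theorem, $(T_i^{-1/2}\omega_i(N_t-\mu))_i$ converges in law to $(Z_1,\dots,Z_\ell)$.

To strengthen this convergence, build a forest on $\cY_\ell$ in $\ell$ stages. At stage $i$, add pairs contained in the support of an input of $A_i\setminus A_{i-1}$ with positive limiting $\tau_x$, until the vectors $b_y-b_{y'}$ of the forest span $\sN_i$. This is possible by the definition of $\cQ_D$ and Lemma~\ref{lem:lin}(i). The edge vectors form a basis of $\Lambda$. An edge $e$ added at stage $i(e)$ has $w_e\ge c'T_{i(e)}$, where $c'$ may depend on the limiting $\tau$.

Express $N_t-\mu$ in this basis, and divide coordinate $e$ by $\sqrt{T_{i(e)}}$. This scaling and the one in $\Theta_T$ are adapted to the same flag $\sN_1\subseteq\dots\subseteq\sN_\ell$. They therefore differ by a block-triangular map that converges to an invertible limit. So the new vector also converges in law to a nondegenerate Gaussian.

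By \eqref{eq:cf}, its characteristic function is bounded by $e^{-c'\|\vartheta\|^2}$ on the inversion domain $\prod_e[-\pi\sqrt{T_{i(e)}},\pi\sqrt{T_{i(e)}}]$. Fourier inversion and dominated convergence show that its point probabilities, multiplied by $\prod_e\sqrt{T_{i(e)}}$, differ from the limiting density by $o(1)$, uniformly over the lattice points. The scaled fundamental domain has diameter $o(1)$, so the density obtained after adding $\xi$ converges pointwise. Scheff\'e's lemma gives convergence in total variation, which the convergent change of coordinates preserves.

\end{document}
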